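\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[top=1.2in,bottom=1.2in,right=1in,left=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}

\title{A Characterization of Non-central Multivariate Gamma Distributions and Other Wishart Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

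\begin{document}
\maketitle

\begin{abstract}
The rank condition which governs the existence of non-central Wishart distributions is shown to be forced by the diagonal entries alone. For every irreducible $p\times p$ scale matrix, the non-central $p$-variate gamma distribution exists for all parameters of non-centrality if and only if it has at least $p-1$ degrees of freedom. This holds even if the central distribution is infinitely divisible. The same threshold is obtained for almost every family of $p$ linear statistics. For non-centrality of bounded rank, the exact parameter domain is found for integer degrees of freedom, for infinitely divisible central laws, and for a class of decomposable graphical models.
\end{abstract}

\section{Introduction and Preliminaries}
This paper asks how much of a non-central Wishart matrix has to be observed before the restrictions on its parameters become visible. It turns out that $p$ of the $p(p+1)/2$ coordinates suffice to see the rank condition.

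Write $\Sy_p$, $\Sy_p^+$ and $\bar\Sy_p^+$ for the real $p\times p$ matrices that are symmetric, positive definite and positive semi-definite, respectively. Given a shape $\beta>0$, a scale $\Sigma\in\Sy_p^+$ and a non-centrality $\omega\in\bar\Sy_p^+$, set
\begin{equation}\label{Phi}
\Phi_{\beta,\omega,\Sigma}(u)=\det(I+\Sigma u)^{-\beta}\,e^{-\tr(u(I+\Sigma u)^{-1}\omega)}.
\end{equation}
A probability law on $\bar\Sy_p^+$ with this Laplace transform is the non-central Wishart distribution $\Gamma_p(\beta,\omega;\Sigma)$, and $2\beta$ is its number of degrees of freedom. If $\xi_1,\dots,\xi_n$ are independent and $\xi_l\sim\mathcal N_p(m_l,\Sigma/2)$, then
\begin{equation}\label{gauss}
\sum_{l=1}^n\xi_l\xi_l^\top\sim\Gamma_p\Big(\frac n2,\ \sum_{l=1}^n m_lm_l^\top;\ \Sigma\Big).
\end{equation}

By Gindikin's theorem \cite{Gin,FK}, $\det(I+u)^{-\gamma}$ is the Laplace transform of a law on $\bar\Sy_j^+$ exactly when the real number $\gamma$ lies in
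\[
W_0(j)=\Big\{0,\frac12,\dots,\frac{j-1}2\Big\}\cup\Big[\frac{j-1}2,\infty\Big).
\]
The non-central counterpart was established by Graczyk, Ma\l ecki and Mayerhofer \cite[Theorem 1.3]{GMM}; see also Letac and Massam \cite{LM18} and, for symmetric cones, Mayerhofer \cite{May}. The set $W$ of pairs $(\omega,\beta)$ for which $\Gamma_p(\beta,\omega;\Sigma)$ exists does not depend on $\Sigma$, and
\begin{equation}\label{NCGS}
(\omega,\beta)\in W\quad\Longleftrightarrow\quad 2\beta\ge p-1,\ \text{ or }\ 2\beta\in\N\text{ and }\rank(\omega)\le2\beta .
\end{equation}
By the same theorem of \cite{GMM}, this is also the condition under which Bru's equation \cite{Bru}
\begin{equation}\label{SDE}
dX_t=\sqrt{X_t}\,dB_t+dB_t^\top\sqrt{X_t}+2\beta I\,dt,\qquad X_0=\omega,
\end{equation}
driven by a matrix $B$ of Brownian motions, has a global weak solution in $\bar\Sy_p^+$.

Often only a few linear statistics of the matrix are of interest. Their joint law can exist although the law of the matrix does not.

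\begin{definition}\label{def}
Let $L$ be a linear subspace of $\Sy_p$. The marginal $\Gamma_p^L(\beta,\omega;\Sigma)$ is said to exist if there is a probability measure $\mu$ on $L$ such that
\[
\int_Le^{-\tr(uy)}\mu(dy)=\Phi_{\beta,\omega,\Sigma}(u)\qquad\text{for all }u\in L\text{ with }\Sigma^{-1}+u\in\Sy_p^+ .
\]
\end{definition}

By Lemma \ref{extend}, it is enough to have this identity on a non-empty open set of such $u$. If $\Gamma_p(\beta,\omega;\Sigma)$ exists, its orthogonal projection onto $L$ is the marginal.

The principal example is the space $\D$ of diagonal matrices. The law $\Gamma_p^\D(\beta,0;\Sigma)$ is the multivariate gamma distribution of Krishnamoorthy and Parthasarathy \cite{KP}, and $\Gamma_p^\D(\beta,\omega;\Sigma)$ is its non-central version, studied by Royen \cite{Roy1}. The following is known.
\begin{itemize}
\item The central law exists for every $\Sigma$ once $2\beta>\lfloor(p-1)/2\rfloor$, which is about half of Gindikin's threshold (Royen \cite{Roy2}).
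\item The central law is infinitely divisible, that is, it exists for every $\beta>0$, if and only if $D\Sigma^{-1}D$ has non-positive off-diagonal entries for some diagonal matrix $D$ of signs (Griffiths \cite{Gri}, Bapat \cite{Bap}). This covers all Gaussian Markov chains.
\item A non-zero mean can destroy infinite divisibility (Marcus and Rosen \cite{MR}).
\end{itemize}
Passing to the diagonal therefore enlarges the central parameter domain considerably. The main result says that this gain is lost completely when the non-centrality is arbitrary.

For $L\supseteq\D$, consider the finest partition of $\{1,\dots,p\}$ for which $\Sigma$ and all elements of $L$ are block diagonal, and let $q(\Sigma,L)$ be the size of its largest block. Thus $q(\Sigma,\D)=p$ means that $\Sigma$ is irreducible.

\begin{theorem}\label{main}
Let $\beta>0$, $\Sigma\in\Sy_p^+$, $\D\subseteq L\subseteq\Sy_p$ and $q=q(\Sigma,L)$. The following are equivalent:
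\begin{enumerate}
\item\label{m1} $\Gamma_p^L(\beta,\omega;\Sigma)$ exists for every $\omega\in\bar\Sy_p^+$.
\item\label{m2} $2\beta\ge q-1$.
\item\label{m3} The $q\times q$ equation \eqref{SDE} has a global weak solution for every initial value in $\bar\Sy_q^+$.
\end{enumerate}
\end{theorem}

The new implication is \ref{m1} $\Rightarrow$ \ref{m2}. It is a special case of a rank condition.

\begin{theorem}\label{rankthm}
Let $\beta,\Sigma,L,q$ be as in Theorem \ref{main}, and let $0\le k\le p$. If $\Gamma_p^L(\beta,\omega;\Sigma)$ exists for every $\omega$ of rank at most $k$, then
\begin{equation}\label{rankcond}
2\beta\ge\min(k,q-1).
\end{equation}
The converse holds in each of the following cases:
\begin{enumerate}
\item\label{r1} $k\ge q-1$, or $2\beta\in\N$;
\item\label{r2} $L=\D$ and $k=q-2$;
\item\label{r3} the central marginal $\Gamma_p^L(\gamma,0;\Sigma)$ exists for every $\gamma>0$.
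\end{enumerate}
\end{theorem}

In these statements the scale is fixed and the non-centrality varies. Theorem \ref{uniform} treats the opposite situation, and so describes the diagonal analogue of the set $W$.

The proof of \eqref{NCGS} in \cite{GMM} moves the parameters by automorphisms of the cone and builds a Markov semigroup from a single distribution. A marginal has, in general, neither these symmetries nor the Markov property. Here the Laplace transform is instead magnified at a boundary point of its domain, while the non-centrality tends to infinity. The limit is an explicit function, to which the classical theorem of Gindikin applies with the shape lowered by $k/2$. For $\omega=0$ the magnification is the localization of hyperbolic polynomials \cite{ABG}.

Section \ref{sec2} carries this out for an arbitrary subspace $L$, and applies it to generic marginals and to graphical models. Section \ref{sec3} deals with the diagonal and proves the two theorems above. The paper does not settle the existence problem for all marginals: Section \ref{open} states what remains open, together with the bounds that can be proved.

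\section{Gindikin sets for Wishart Marginals}\label{sec2}
From now on, a function on an open convex subset of a Euclidean space is called a \emph{Laplace transform} if it coincides there with the Laplace transform of a positive measure. This class is stable under products, multiplication by exponentials of affine functions, and composition with affine maps. Limits are covered by Lemma \ref{limit}.

With $K=\Sigma^{-1}$ and $Z=K+u$, one has $u(I+\Sigma u)^{-1}=K-KZ^{-1}K$. Hence, for a constant $c>0$,
\begin{equation}\label{Zform}
\Phi_{\beta,\omega,\Sigma}(u)=c\,(\det Z)^{-\beta}\,e^{\tr(K\omega KZ^{-1})} .
\end{equation}

\subsection{The limiting function}
The first statement is a variant of Gindikin's theorem. For $j=1$ it is closely related to the positivity criterion for the Riesz kernel of the Lorentz cone, cf.\ \cite{SS}.

\begin{proposition}\label{model}
Let $j\ge1$, $k\ge0$ and $\beta\in\R$. The function
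\[
\Psi(S,x)=(\det S)^{-\beta}e^{\tr(x^\top S^{-1}x)},\qquad (S,x)\in\Sy_j^+\times\R^{j\times k},
\]
is a Laplace transform if and only if $\beta-k/2\in W_0(j)$.
\end{proposition}

\begin{proof}
The Gaussian integral gives
\[
\Psi(S,x)=(\det S)^{-(\beta-k/2)}\ \pi^{-jk/2}\int_{\R^{j\times k}}e^{-\tr(Saa^\top)+2\tr(x^\top a)}\,da,
\]
so the condition is sufficient.

Conversely, suppose that $\Psi(S,x)=\int e^{-\tr(SY)+2\tr(x^\top a)}\,\nu(dY,da)$ for a positive measure $\nu$ on $\Sy_j\times\R^{j\times k}$. Since $\Psi(I,0)=1$, the measure $P=e^{-\tr Y}\nu$ is a probability. Put $T=Y-aa^\top$.

For $w\in\bar\Sy_j^+$, let $G$ be a $j\times k$ matrix with independent $\mathcal N_j(0,w/2)$ columns. Then $\ex\,e^{2\tr(G^\top a)}=e^{\tr(waa^\top)}$, and Tonelli's theorem yields
\begin{align*}
\int e^{-\tr(wT)}\,dP&=\ex\,\Psi(I+w,G)\\
&=\det(I+w)^{-\beta}\det\big(I-w(I+w)^{-1}\big)^{-k/2}=\det(I+w)^{-(\beta-k/2)} .
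\end{align*}
Take $w=t\,bb^\top$ with $b\in\R^j$. The right side grows at most polynomially as $t\to\infty$, and therefore $P(b^\top Tb<0)=0$. Letting $b$ run through $\mathbb Q^j$ shows that $T\in\bar\Sy_j^+$ almost surely. Gindikin's theorem, applied to the law of $T$, gives $\beta-k/2\in W_0(j)$.
\end{proof}

Let $V\in\R^{p\times j}$ and $M\in\R^{p\times k}$. On the convex cone $U_V=\{u\in L: V^\top uV\in\Sy_j^+\}$, which is open in $L$, define
\[
\Psi_{V,M}(u)=\Psi(V^\top uV,\,V^\top uM).
\]
The pair $(V,M)$ is called \emph{free for $L$} if the linear map
\begin{equation}\label{free}
L\to\Sy_j\times\R^{j\times k},\qquad u\mapsto(V^\top uV,\,V^\top uM)
\end{equation}
is onto. Composition with a linear right inverse of \eqref{free} turns $\Psi_{V,M}$ into $\Psi$. So Proposition \ref{model} has the following consequence:
\begin{equation}\label{conseq}
(V,M)\text{ free and }\Psi_{V,M}\text{ a Laplace transform on }U_V\quad\Longrightarrow\quad\beta-\tfrac k2\in W_0(j).
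\end{equation}

\subsection{A necessary condition at boundary points}

\begin{theorem}\label{local}
Let $L$ be a subspace of $\Sy_p$ and $\Sigma\in\Sy_p^+$. Let $Z_0\in(\Sigma^{-1}+L)\cap\bar\Sy_p^+$, and let the columns of $V\in\R^{p\times j}$, $j\ge1$, be a basis of $\ker Z_0$. Suppose that $(V,M)$ is free for $L$, for some $M\in\R^{p\times k}$. If $\Gamma_p^L(\beta,\omega;\Sigma)$ exists for every $\omega$ of rank at most $k$, then
\[
\beta-\frac k2\in W_0(j).
\]
\end{theorem}

\begin{proof}
Freeness does not depend on the choice of basis, so the columns of $V$ may be taken orthonormal. Fix $u\in U_V$, and write
\[
S=V^\top uV,\qquad x=V^\top uM,\qquad Z_\varepsilon=Z_0+\varepsilon u\in K+L .
\]
With respect to $\R^p=\ker Z_0\oplus(\ker Z_0)^\perp$,
\[
Z_\varepsilon=\begin{pmatrix}\varepsilon S&O(\varepsilon)\\ O(\varepsilon)&A+O(\varepsilon)\end{pmatrix},
\]
where $A$ is positive definite and does not depend on $u$. The Schur complement of the lower block equals $\varepsilon S+O(\varepsilon^2)$. Hence $Z_\varepsilon\in\Sy_p^+$ for small $\varepsilon>0$, and as $\varepsilon\downarrow0$,
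\begin{equation}\label{asym}
\varepsilon^{-j}\det Z_\varepsilon\to\det A\,\det S,\qquad \varepsilon Z_\varepsilon^{-1}\to VS^{-1}V^\top .
\end{equation}

Now choose the non-centrality
\[
\omega_\varepsilon=\varepsilon^{-1}\,\Sigma Z_0MM^\top Z_0\Sigma ,
\]
whose rank is at most $k$. From $Z_0=Z_\varepsilon-\varepsilon u$ one gets the exact identity
\[
Z_0Z_\varepsilon^{-1}Z_0=Z_0-\varepsilon u+\varepsilon^2uZ_\varepsilon^{-1}u,
\]
and thus
\begin{equation}\label{expo}
\tr(K\omega_\varepsilon KZ_\varepsilon^{-1})=\varepsilon^{-1}\tr(M^\top Z_0M)-\tr(M^\top uM)+\tr\big(M^\top u\,(\varepsilon Z_\varepsilon^{-1})\,uM\big).
\end{equation}
The first two terms on the right are affine in $u$. By assumption, $u\mapsto\Phi_{\beta,\omega_\varepsilon,\Sigma}(Z_\varepsilon-K)$ is a Laplace transform on $\{u\in L:Z_\varepsilon\in\Sy_p^+\}$. In view of \eqref{Zform} and \eqref{expo}, so is
\[
u\mapsto\Big(\frac{\det Z_\varepsilon}{\varepsilon^j\det A}\Big)^{-\beta}\exp\tr\big(M^\top u\,(\varepsilon Z_\varepsilon^{-1})\,uM\big).
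\]
By \eqref{asym}, these functions converge to $\Psi_{V,M}$ at each point of $U_V$. Lemma \ref{limit} shows that $\Psi_{V,M}$ is a Laplace transform, and \eqref{conseq} completes the proof.
\end{proof}

\begin{remark}
For $L=\Sy_p$ and $k\le p-1$, one may take for $(V,M)$ any invertible $p\times p$ matrix, split into $p-k$ and $k$ columns. The conclusion then reads $2\beta\in\{k,\dots,p-1\}\cup[p-1,\infty)$, which is the condition in \eqref{NCGS}.
\end{remark}

The same function appears if the scale varies instead of the non-centrality.

\begin{lemma}\label{allscales}
Let $M\in\R^{p\times k}$, and suppose that $\Gamma_p^L(\beta,MM^\top;\Sigma)$ exists for every $\Sigma\in\Sy_p^+$. Then $\Psi_{V,M}$ is a Laplace transform on $U_V$ whenever $U_V\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\lambda>0$, take $\Sigma=\lambda VV^\top+\varepsilon I$, and let $\varepsilon\downarrow0$. By Lemma \ref{limit}, the function \eqref{Phi} with $\Sigma=\lambda VV^\top$ is a Laplace transform near $0\in L$. By the Sylvester and Woodbury identities it equals
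\[
\lambda^{-j\beta}\,e^{-\tr(M^\top uM)}\,\Psi(\lambda^{-1}I+V^\top uV,\,V^\top uM).
\]
Lemma \ref{extend} shows that the last factor is a Laplace transform on the whole convex set $\{u\in L:\lambda^{-1}I+V^\top uV\in\Sy_j^+\}$, which contains $U_V$. Let $\lambda\to\infty$ and use Lemma \ref{limit} once more.
\end{proof}

\subsection{Generic marginals}

\begin{theorem}\label{generic}
Fix $\Sigma\in\Sy_p^+$ and $n\ge1$. For Lebesgue almost every $(u_1,\dots,u_n)\in(\Sy_p)^n$, the span $L$ of these matrices has the following property: if $\Gamma_p^L(\beta,\omega;\Sigma)$ exists for every $\omega$ of rank at most $k$, then
\[
2\beta\ge\min(k,\,n-1,\,p-1).
\]
In particular, for $n\ge p$, the marginal exists for every $\omega$ if and only if $2\beta\ge p-1$.
\end{theorem}

\begin{proof}
The eigenvalues of $\Sigma u_1$ are real, and for almost every $u_1$ they are simple and non-zero. Let $\lambda$ be one of largest modulus, with eigenvector $v$. Then $Z_0=K-u_1/\lambda$ is positive semi-definite with kernel $\R v$, and $v^\top u_1v=\lambda v^\top Kv\ne0$.

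The map $u\mapsto uv$ from $\Sy_p$ to $\R^p$ is onto. So for almost every $(u_2,\dots,u_n)$, the space $Lv$ has dimension $\min(n,p)$. Let $k'=\min(k,n-1,p-1)$. The functional $w\mapsto v^\top w$ is non-zero on $Lv$. Hence there is $M\in\R^{p\times k'}$ such that $w\mapsto(v^\top w,w^\top M)$ maps $Lv$ onto $\R\times\R^{1\times k'}$. This says that $(v,M)$ is free for $L$. Theorem \ref{local} with $j=1$ gives $2\beta\ge k'$. The last assertion follows from \eqref{NCGS}.
\end{proof}

\subsection{Graphical models}
For a graph $G$ on $\{1,\dots,p\}$, let $L_G$ consist of the symmetric matrices whose off-diagonal entries vanish outside the edges of $G$. The condition $\Sigma^{-1}\in L_G$ defines the Gaussian graphical model, and the corresponding marginal describes the entries of the Wishart matrix on the vertices and edges of $G$. Recall that $G$ is decomposable if it has no induced cycle of length at least four.

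\begin{theorem}\label{graph}
Let $\Sigma^{-1}\in L_G$, $c\geq1$ and $k\ge0$. Suppose that $G$ contains $c$ disjoint connected sets of vertices, each of size at least $k+1$, any two of which are joined by an edge. Consider the statements:
\begin{enumerate}
\item\label{g1} $\Gamma_p^{L_G}(\beta,\omega;\Sigma)$ exists for every $\omega$ of rank at most $k$.
\item\label{g2} $\beta-k/2\in W_0(c)$.
\end{enumerate}
Then \ref{g1} implies \ref{g2}. If $G$ is decomposable and its cliques have at most $c$ vertices, the two statements are equivalent.
\end{theorem}

\begin{proof}
Proof of \ref{g1} $\Rightarrow$ \ref{g2}: Call the connected sets $C_1,\dots,C_c$, and let the columns of $V$ be their indicator vectors. Let $Z_0$ be the sum of the graph Laplacians of the induced subgraphs on $C_1,\dots,C_c$ and of the identity on the remaining vertices. Then $Z_0\in L_G=K+L_G$ is positive semi-definite, and the columns of $V$ are a basis of its kernel.

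Define $M\in\R^{p\times k}$ by assigning the standard basis vectors of $\R^k$, as rows, to $k$ vertices of each $C_a$, and zero rows to all other vertices. Each $C_a$ then also has a vertex with a zero row. If $i\in C_a$ has the row $m_i^\top$, the map \eqref{free} sends $e_ie_i^\top$ to $(e_ae_a^\top,e_am_i^\top)$. So the image of $\D$ consists of all pairs $(S,x)$ with diagonal $S$. An edge between $C_a$ and $C_b$ contributes a pair with $S=e_ae_b^\top+e_be_a^\top$. Thus $(V,M)$ is free, and Theorem \ref{local} applies.

Proof of \ref{g2} $\Rightarrow$ \ref{g1}: With $\gamma=\beta-k/2$, one has
\begin{equation}\label{split}
\Phi_{\beta,\omega,\Sigma}=\Phi_{k/2,\omega,\Sigma}\cdot\Phi_{\gamma,0,\Sigma}.
\end{equation}
The first factor is a Laplace transform by \eqref{gauss}, and so is the second if $2\gamma$ is an integer. It remains to see that $(\det Z)^{-\gamma}$ is a Laplace transform on $L_G\cap\Sy_p^+$ for $\gamma\ge(c-1)/2$. This is the known existence of the hyper Wishart law \cite{DL,LM07}; a short induction on $p$ is included.

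A decomposable graph has a vertex, say $1$, whose set $N$ of neighbours is a clique. Here $|N|\le c-1$. Write $Z=\left(\begin{smallmatrix}z&w^\top\\ w&Z'\end{smallmatrix}\right)$. The Schur complement $Z'-ww^\top/z$ belongs to $L_{G\setminus\{1\}}$, so by induction
\[
(\det Z)^{-\gamma}=\int z^{-\gamma}e^{w_N^\top y_{NN}w_N/z}\,e^{-\tr(Z'y)}\,\nu(dy)
\]
for a positive measure $\nu$. The Laplace transform of $\nu$ stays bounded along $Z'+t\,bb^\top$, $t\to\infty$, for every $b$ supported on $N$. Hence $y_{NN}$ is positive semi-definite $\nu$-almost everywhere. Proposition \ref{model}, with $j=1$ and $x^\top=y_{NN}^{1/2}w_N$, shows that the integrand is a Laplace transform in $Z$, of a measure depending measurably on $y$. Integration with respect to $\nu$ finishes the proof.
\end{proof}

\begin{remark}
The equivalence applies to Gaussian autoregressions of order $c-1\ge1$, where $i\neq l$ are adjacent if $|i-l|\le c-1$, provided $p\ge c+2k(c-1)$. Indeed, with $r=k(c-1)$ one can take $C_a=\{r+a-l(c-1):0\le l\le k\}$ for $a<c$, and $C_c=\{r+c+l(c-1):0\le l\le k\}$.
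\end{remark}

\section{The Non-central Gindikin Set of the Diagonal}\label{sec3}

\subsection{Two lemmas}
To apply Theorem \ref{local} to the diagonal, a boundary point is needed whose kernel vector has no zero entry on the largest block. No assumption on the signs of $\Sigma^{-1}$ is made, so the Perron--Frobenius theorem is not available.

\begin{lemma}\label{vector}
Let $L\supseteq\D$, and let $C$ be a block of the partition defining $q(\Sigma,L)$. There is $Z_0\in(K+L)\cap\bar\Sy_p^+$ whose kernel is spanned by a vector $v$ with $\{i:v_i\ne0\}=C$.
\end{lemma}

\begin{proof}
Assume $1\in C$, and let $\mathcal O=(K+L)\cap\Sy_p^+$, a convex and relatively open subset of $K+L$. Choose $Z_1\in\mathcal O$ at which every matrix entry that is not identically zero on $K+L$ is non-zero. Since $\Sigma$ and $K$ are block diagonal for the same partitions, $C$ is a connected component of the graph of non-zero entries of $Z_1$.

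Let $i\in C$, and take a shortest path from $1$ to $i$ in this graph. The principal submatrix $T$ of $Z_1$ along the path is tridiagonal, with non-zero entries next to the diagonal. The corner entry of $T^{-1}$ is, up to sign, the product of these entries divided by $\det T$, so it is non-zero. Let $P\in\D$ be the projection onto the coordinates off the path. As $t\to\infty$, the $(i,1)$ entry of $(Z_1+tP)^{-1}$ tends to this corner entry. Hence the analytic function $Z\mapsto(Z^{-1})_{i1}$ is not identically zero on $\mathcal O$.

Consequently there is $Z\in\mathcal O$ such that $v=Z^{-1}e_1$ has $v_i\ne0$ for all $i\in C$. The other entries of $v$ vanish, because $Z$ is block diagonal. Set
\[
Z_0=Z-\frac{e_1e_1^\top}{(Z^{-1})_{11}}\in K+L .
\]
By the Cauchy--Schwarz inequality, $b_1^2\le(Z^{-1})_{11}\,b^\top Zb$ for all $b\in\R^p$, with equality exactly on $\R v$. Thus $Z_0$ is positive semi-definite with kernel $\R v$.
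\end{proof}

The next lemma extends Royen's bound \cite{Roy2}, which is the case $k=0$, and follows his idea of mixing non-central laws of smaller size.

\begin{lemma}\label{twoblocks}
Let $k=\rank(\omega)$. If $2\beta\ge\lceil(p+k)/2\rceil-1$, then $\Gamma_p^\D(\beta,\omega;\Sigma)$ exists for every $\Sigma\in\Sy_p^+$.
\end{lemma}

\begin{proof}
For $k\ge p-1$ this follows from \eqref{NCGS}. Otherwise split the coordinates into two blocks, of sizes $a=\lfloor(p-k)/2\rfloor\ge1$ and $b=p-a$. Then $2\beta\ge b-1\ge k+a-1$. Write $\omega=MM^\top$ with $M\in\R^{p\times k}$, split $M$ into $M_1$ and $M_2$ accordingly, and put
\begin{gather*}
H=\Sigma_{21}\Sigma_{11}^{-1},\qquad \Sigma'=\Sigma_{22}-H\Sigma_{12},\qquad R=(M_2-HM_1,\ H),\\
\widehat\Sigma=\diag(0_k,\Sigma_{11}),\qquad \widehat\omega=\begin{pmatrix}I_k\\ M_1\end{pmatrix}\begin{pmatrix}I_k\\ M_1\end{pmatrix}^{\!\top}.
\end{gather*}
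By \eqref{NCGS} and a weak limit in the scale, there is $X\sim\Gamma_{k+a}(\beta,\widehat\omega;\widehat\Sigma)$. Conditionally on $X$, let $X'\sim\Gamma_b(\beta,RXR^\top;\Sigma')$. These laws exist by \eqref{NCGS}, and they form a kernel because they depend continuously on $X$. Let $X_1$ be the lower right $a\times a$ block of $X$.

For $u_1\in\bar\Sy_a^+$ and $u_2\in\bar\Sy_b^+$, conditioning on $X$ gives
\begin{equation}\label{joint}
\ex\,e^{-\tr(u_1X_1)-\tr(u_2X')}=\det(I+\Sigma'u_2)^{-\beta}\ \Phi_{\beta,\widehat\omega,\widehat\Sigma}\Big(\diag(0_k,u_1)+R^\top u_2(I+\Sigma'u_2)^{-1}R\Big).
\end{equation}
It is claimed that the right side equals $\Phi_{\beta,\omega,\Sigma}(\diag(u_1,u_2))$. The logarithms of both expressions are affine in $\beta$. It thus suffices to check the claim when $2\beta=n$ is a large integer.

For $1\le l\le n$, let $f_l\in\R^k$ be the $l$-th basis vector if $l\le k$, and zero otherwise. Take independent $\xi^l=(\xi_1^l,\xi_2^l)\sim\mathcal N_p(Mf_l,\Sigma/2)$ and set $\zeta^l=(f_l,\xi_1^l)\in\R^{k+a}$. Given $\zeta^l$, the law of $\xi_2^l$ is $\mathcal N_b(R\zeta^l,\Sigma'/2)$. By \eqref{gauss}, the matrices $\sum_l\zeta^l(\zeta^l)^\top$ and $\sum_l\xi_2^l(\xi_2^l)^\top$ have the joint law of $X$ and $X'$. In this realization, $X_1$ and $X'$ are the diagonal blocks of $\sum_l\xi^l(\xi^l)^\top\sim\Gamma_p(n/2,\omega;\Sigma)$. This proves the claim.

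For the given $\beta$, the diagonal entries of $X_1$ and $X'$ therefore have the law $\Gamma_p^\D(\beta,\omega;\Sigma)$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{rankthm}}
Necessity of \eqref{rankcond}: Let $C$ be a block of size $q$, and take $Z_0$ and $v$ from Lemma \ref{vector}. Put $k'=\min(k,q-1)$. Choose $M\in\R^{p\times k'}$ whose columns are supported on $C$ and, together with $v$, linearly independent. As $u$ runs through $\D$, the vector $uv$ runs through all vectors supported on $C$. Hence $(v,M)$ is free for $\D$, and a fortiori for $L$. Theorem \ref{local} yields $\beta-k'/2\in W_0(1)=[0,\infty)$.

Sufficiency: For $u\in L$, the matrix $u(I+\Sigma u)^{-1}$ is block diagonal. Therefore
\begin{equation}\label{blocks}
\Phi_{\beta,\omega,\Sigma}(u)=\prod_C\Phi_{\beta,\omega_{CC},\Sigma_{CC}}(u_{CC}),
\end{equation}
where $|C|\le q$ and $\rank(\omega_{CC})\le k$. If $2\beta\ge q-1$, every factor is a Laplace transform by \eqref{NCGS}. Under \eqref{rankcond}, only the range $k\le2\beta<q-1$ is left.
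\begin{itemize}
\item In case \ref{r1}, $2\beta$ must then be an integer, and \eqref{gauss} applies.
\item In case \ref{r2}, one has $\lceil(|C|+\rank(\omega_{CC}))/2\rceil-1\le q-2\le2\beta$, so Lemma \ref{twoblocks} applies to each factor of \eqref{blocks}.
\item In case \ref{r3}, both factors in \eqref{split} are Laplace transforms on $L$.
\end{itemize}
This proves Theorem \ref{rankthm}.

Taking $k=p$ gives the equivalence \ref{m1} $\Leftrightarrow$ \ref{m2} of Theorem \ref{main}. The equivalence \ref{m2} $\Leftrightarrow$ \ref{m3} is the solvability criterion for \eqref{SDE} recalled in the introduction, with $q$ in place of $p$.\qed

\subsection{Fixed non-centrality}
Let $W^\D$ be the set of pairs $(\omega,\beta)$, $\beta>0$, such that $\Gamma_p^\D(\beta,\omega;\Sigma)$ exists for every $\Sigma\in\Sy_p^+$. Every pair in $W$ belongs to $W^\D$.

\begin{theorem}\label{uniform}
Let $\beta>0$ and $k=\rank(\omega)$. If $(\omega,\beta)\in W^\D$, then $2\beta\ge\min(k,p-1)$. Consequently:
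\begin{enumerate}
\item\label{u1} If $2\beta\in\N$ or $k\ge p-1$, then $(\omega,\beta)\in W^\D$ if and only if $(\omega,\beta)\in W$.
\item\label{u2} If $k=p-2$, then $(\omega,\beta)\in W^\D$ if and only if $2\beta\ge p-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\omega=MM^\top$ with $M\in\R^{p\times k}$. Let $v\in\R^p$ have no zero entry, so that $\D v=\R^p$. By Lemma \ref{allscales}, $\Psi_{v,M}$ is a Laplace transform.

If $k<p$, choose $v$ outside the range of $M$. Then $(v,M)$ is free for $\D$, and \eqref{conseq} gives $2\beta\ge k$.

If $k=p$, multiply $M$ on the right by an orthogonal matrix so that $M=(M',tv)$ for some $t\ne0$. Then
\[
\Psi_{v,M}(u)=e^{t^2v^\top uv}\,\Psi_{v,M'}(u),
\]
so $\Psi_{v,M'}$ is a Laplace transform as well. The pair $(v,M')$ is free for $\D$, and hence $2\beta\ge p-1$.

Now \ref{u1} follows by comparison with \eqref{NCGS}, and \ref{u2} from Lemma \ref{twoblocks}.
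\end{proof}

By \ref{u2}, the restriction $k\ge p-1$ in \ref{u1} cannot be relaxed to $k\geq p-2$: for $k=p-2$ and $p-2<2\beta<p-1$, the diagonal law exists for all scales, while the Wishart law exists for none.

\subsection{The remaining cases}\label{open}
Two questions are not answered here. The first is the exact domain of the diagonal law for arbitrary scale, non-integer $2\beta$ and $k\le p-3$. It contains the existence problem for the central multivariate gamma distribution. Lemma \ref{twoblocks} gives a sufficient condition, and the following gives a necessary one. For $k=0$ the argument is essentially the one used by Br\"and\'en \cite{Bra} for $\alpha$-permanents, see also \cite{SS}.

\begin{proposition}\label{pataki}
Suppose that $(\omega,\beta)\in W^\D$ for every $\omega$ of rank at most $k$. Then $\beta-k/2\in W_0(j)$ for every $j\geq 1$ with $jk+j(j+1)/2\le p$.
\end{proposition}

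\begin{proof}
The pairs $(vv^\top,vm^\top)$, with $v\in\R^j$ and $m\in\R^k$, span $\Sy_j\times\R^{j\times k}$. This space has dimension at most $p$, so it is spanned by $p$ such pairs $(v_iv_i^\top,v_im_i^\top)$. The matrices $V$ and $M$ with rows $v_i^\top$ and $m_i^\top$ form a free pair for $\D$. Apply Lemma \ref{allscales} and \eqref{conseq}.
\end{proof}

The second question concerns general subspaces of dimension $n<p$. By Theorem \ref{generic}, the shape $(n-1)/2$ is needed for almost all of them. By Theorem \ref{main}, the same value is the exact threshold for $n$ diagonal entries with irreducible scale. Its sufficiency for every subspace of dimension $n$ is not proved here. A weaker bound, which is also independent of $p$, follows from a theorem of Wei \cite[Theorem 1.1 and Section 4.1]{Wei}: if a homogeneous polynomial $P$ in $N$ variables is hyperbolic, then $P^{-\beta}$ is a Laplace transform on its hyperbolicity cone, of a measure carried by the dual cone, for every $\beta\ge4096N^2$.

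\begin{proposition}
If $\dim L=n$ and $\beta\ge4096(n+2)^2$, then $\Gamma_p^L(\beta,\omega;\Sigma)$ exists for all $\omega$ and $\Sigma$.
\end{proposition}

\begin{proof}
Put $\Theta=K\omega K$, and define on $\R\times L\times\R$ the homogeneous polynomial
\[
P(t,u,s)=\det(tK+u)\,\big(1-s\tr(\Theta(tK+u)^{-1})\big).
\]
For fixed real $(u,s)$ it has the form
\[
\det K\ \prod_i(t+\lambda_i)\ \Big(1-s\sum_i\frac{\mu_i}{t+\lambda_i}\Big),\qquad \lambda_i\in\R,\quad\mu_i\ge0 .
\]
For non-real $t$ the sum is non-real unless all $\mu_i$ vanish, so all roots are real. Thus $P$ is hyperbolic in the direction $(1,0,0)$.

Its hyperbolicity cone contains the convex set $\{tK+u\in\Sy_p^+,\ s\le0\}$, on which $P>0$. So $(0,0,-1)$ lies in the closure of the cone. By Wei's theorem, each function
\[
\partial_s^m\big(P^{-\beta}\big)(1,u,0)=\beta(\beta+1)\cdots(\beta+m-1)\,(\det Z)^{-\beta}\big(\tr(\Theta Z^{-1})\big)^m,\qquad Z=K+u,
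\]
is therefore a Laplace transform in $u$. Expanding the exponential in \eqref{Zform} exhibits $\Phi_{\beta,\omega,\Sigma}$ as a convergent sum of these functions with positive coefficients.
\end{proof}

\appendix
\section{Extension and Limits of Laplace Transforms}
Two standard facts are recorded in the form used above. Throughout, $U$ is an open convex subset of a Euclidean space $E$, and $F:U\to(0,\infty)$ is real analytic.

\begin{lemma}\label{extend}
If the Laplace transform of a positive measure $\mu$ on $E$ equals $F$ on a non-empty open set $U_0\subseteq U$, then it equals $F$ on $U$.
\end{lemma}

\begin{proof}
Take $u_0\in U_0$ and $u\in U$, and let $u_t=u_0+t(u-u_0)$. The function $\varphi(t)=\int e^{-\langle u_t,y\rangle}\mu(dy)$ is finite near $0$. Let $t_*\in(0,\infty]$ be the right end of its interval of convergence. By analyticity, $\varphi(t)=F(u_t)$ for all $t\in[0,1]$ with $t<t_*$. If $t_*\le1$, then $t\mapsto F(u_t)$ continues $\varphi$ analytically across $t_*$. This is impossible, because for a positive measure a finite abscissa of convergence is a singular point \cite[Chapter II, Theorem 5b]{Wid}. Hence $t_*>1$ and $\varphi(1)=F(u)$.
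\end{proof}

\begin{lemma}\label{limit}
Let $\mu_n$ be positive measures on $E$ such that $\int e^{-\langle u,y\rangle}\mu_n(dy)\to F(u)$ for each $u\in U$. Then $F$ is a Laplace transform on $U$.
\end{lemma}

\begin{proof}
After multiplying all measures by the same exponential, one may assume $0\in U$. Let $(e_i)$ be an orthonormal basis of $E$. Convergence at the points $\pm\delta e_i$, for a small $\delta>0$, gives
\[
\limsup_{n\to\infty}\int e^{\delta'|y|}\mu_n(dy)<\infty
\]
for some $\delta'>0$. So a subsequence converges weakly to a finite measure $\mu$. By uniform integrability, the Laplace transform of $\mu$ equals $F$ near $0$. Now apply Lemma \ref{extend}.
\end{proof}

\end{document}
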